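\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\hfill$\blacksquare$}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\injd}{\operatorname{inj.dim}}
\newcommand{\md}{\mbox{-}{\rm mod}}
\newcommand{\Md}{\mbox{-}{\rm Mod}}

\begin{document}
\title[Categorical resolutions]{Categorical resolutions \\ via bounded homotopy categories}
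\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P. Zhang's theorem on categorical
resolutions of $D^b(A\md)$ and $D^b(A\Md)$ for an Artin algebra $A$,
including weak crepancy for CM-finite Gorenstein algebras. The
resolution is the canonical functor from $K^b(\add M)$, or
$K^b(\Add M)$, to the derived category. The proof uses two elementary
properties of $\Hom_A(M,-)$ and treats both module categories at
once.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} A resolution of a singular variety has two
categorical counterparts. For A. Bondal and D. Orlov [BO, Section 5]
it is a presentation of a triangulated category as a Verdier quotient
of a smooth one. For A. Kuznetsov [Kuz] it is a pair of functors
$\pi^*$ and $\pi_*$ which are adjoint on perfect objects. P. Zhang
[Z1] asks for both properties (Definition \ref{defcatres} below), and
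constructs such resolutions for a class of Artin algebras. The aim of
this paper is to simplify the proof of his main theorem, which is
Theorem 3 below.

\subsection{} The proof in [Z1], and in its condensed version [Z2],
goes through relative derived categories. It describes $D^b(A\md)$ as
a quotient of a category of upper bounded complexes, and checks the
adjunctions by computing with fractions in that quotient. For
$A\Md$ in the Gorenstein case it also uses the decomposition theorem
of X. W. Chen [C1] for infinitely generated Gorenstein-projective
modules.

\vskip5pt

R. Hafezi and M. H. Keshavarz [HK] take a second route. They resolve
$D^b(A\md)$ for every Artin algebra, and obtain weak crepancy for
self-injective algebras. They start from a recollement of functor
categories ([AHK]), derive from it a relative Auslander formula for
complexes, and verify the adjunction by means of four-term exact
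sequences of functors. The quotient property can also be obtained by
applying the localization theorem of J. Miyachi [Miy] to a Schur
functor; see [C2, Lemma 2.2].

\subsection{} In all these arguments the quotient functor is studied
independently of smoothness. We prove smoothness first and then use
it. Let $M\in A\md$ be {\it a generator}, that is, $_AA\in\add M$,
and put $B=(\End_AM)^{op}$. If $\gl B<\infty$, then $D^b(B\md)$ is
equivalent to $K^b(\add M)$, and the whole resolution is
$$K^b(\add A)\ \stackrel{\pi^*}\hookrightarrow\ K^b(\add M)\
\stackrel{\pi_*}\longrightarrow\ D^b(A\md).$$
Both functors leave complexes unchanged. So the condition on the unit
is immediate, and each of the two adjunctions says only that certain
morphisms in the derived category are homotopy classes of chain maps.
The quotient property comes from taking a finite projective
resolution over $B$. This gives

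\vskip5pt

\noindent{\bf Theorem 1.} {\it Let $A$ be an Artin algebra with
$\gl A=\infty$, and $M\in A\md$ a generator such that
$B=(\End_AM)^{op}$ has finite global dimension. Then $D^b(B\md)$ and
$D^b(B\Md)$ are categorical resolutions of $D^b(A\md)$ and
$D^b(A\Md)$, respectively. The resolutions constructed here are
weakly crepant if and only if $\Ext^i_A(M,A)=0$ for all $i\ge 1$.}

\subsection{} For $T\in A\md$ put
\begin{align*}
{}^\perp T&=\{X\in A\md \mid \Ext_A^i(X,T)=0,\ \forall\ i\ge 1\},\\
{}^{\perp_{\rm big}}(\Add T)&=\{X\in A\Md \mid \Ext_A^i(X,T')=0,\
\forall\ i\ge 1,\ \forall\ T'\in\Add T\}.
\end{align*}
Smoothness is supplied by one implication of [Z1, Theorem 2]. We
prove it by a single dimension shift.

\vskip5pt

\noindent{\bf Theorem 2.} {\it Let $A$ be an Artin algebra, and
$T,M\in A\md$ with ${}^\perp T=\add M$. If $r\ge 2$ and
$\injd T\le r$, then $\gl\,(\End_AM)^{op}\le r$.}

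\subsection{} From these two results we deduce

\vskip5pt

\noindent{\bf Theorem 3} ([Z1, Theorem 3]){\bf .} {\it Let $A$ be an
Artin algebra with $\gl A=\infty$, let $M\in A\md$, and put
$B=(\End_AM)^{op}$.

\vskip5pt

$(i)$ \ If $\add M={}^\perp T$ for some $T\in A\md$ of finite
injective dimension, then $D^b(B\md)$ is a categorical resolution of
$D^b(A\md)$.

\vskip5pt

$(ii)$ \ If $\Add M={}^{\perp_{\rm big}}(\Add T)$ for some
$T\in A\md$ of finite injective dimension, then $D^b(B\Md)$ is a
categorical resolution of $D^b(A\Md)$.

\vskip5pt

$(iii)$ \ If $A$ is {\rm CM}-finite and Gorenstein, with relative
Auslander algebra $B$, then $D^b(B\md)$ and $D^b(B\Md)$ are weakly
crepant categorical resolutions of $D^b(A\md)$ and $D^b(A\Md)$,
respectively.}

\vskip5pt

The proof shows that the conclusion of $(ii)$ already holds under the
hypothesis of $(i)$. For this reason [C1] is not needed. Nor do we
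use relative derived categories, approximations, functor categories,
recollements, or quotients of abelian categories. The descriptions of
derived categories in [Z1, Theorem 1] and [HK, Section 3] hold in
greater generality than Theorem 3 requires, and are not reproved.

\subsection{} The individual tools are classical, and our
contribution is the way they are put together. Lemma \ref{proj}$(i)$
is Auslander's projectivization ([ARS, II.2]). The passage from
$D^b(B\md)\cong K^b(\add M)$ onto $D^b(A\md)$ was used by R. Rouquier
[Rou] in the study of representation dimension. The last step of
Proposition \ref{quotient} is Verdier's cofinality argument (see
[Har, I.3]), and the induction in Lemma \ref{KD} is the one used by
D. Happel [Hap, III.2] for tilting modules. The dimension shift in
Theorem 2 is as in [Z1], and goes back to Auslander [A2]. For an
analogue over commutative rings of the crepancy condition in
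Theorem 1, see [Van].

\subsection{} The definitions and the properties of $\Hom_A(M,-)$ are
in $\S2$, and the perfect objects are determined in $\S3$. Theorem 2
is proved in $\S4$. In $\S5$ we compare the homotopy category with
the derived category, and $\S6$ contains the proofs of Theorems 1
and 3.

\section{\bf Preliminaries}

\subsection{Categorical resolutions} An object $P$ of a triangulated
category $\mathcal D$ is {\it perfect} if, for every
$Y\in\mathcal D$, one has $\Hom_{\mathcal D}(P,Y[i])=0$ for almost
all $i$. These objects form a thick subcategory
$\mathcal D_{\rm perf}$. We call $\mathcal D$ {\it smooth} if it is
triangle-equivalent to the bounded derived category of an abelian
category and $\mathcal D/\mathcal D_{\rm perf}=0$. The last condition
means that every object is perfect.

\begin{defn}\label{defcatres} {\rm ([Z1], after [BO] and [Kuz])} \
Let $\mathcal D$ be a non-smooth triangulated category. A categorical
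resolution of $\mathcal D$ consists of a smooth triangulated category
$\widetilde{\mathcal D}$ and triangle functors
$\pi_*:\widetilde{\mathcal D}\to\mathcal D$ and
$\pi^*:\mathcal D_{\rm perf}\to\widetilde{\mathcal D}$ with the
following properties.

\vskip5pt

$(i)$ \ The induced functor
$\widetilde{\mathcal D}/\Ker\pi_*\to\mathcal D$ is an equivalence.

$(ii)$ \ There are isomorphisms
$\eta_{P,X}:\Hom_{\widetilde{\mathcal D}}(\pi^*P,X)\cong
\Hom_{\mathcal D}(P,\pi_*X)$, natural in $P\in\mathcal D_{\rm perf}$
and $X\in\widetilde{\mathcal D}$.

$(iii)$ \ The unit $\eta_{P,\pi^*P}({\rm Id}):P\to\pi_*\pi^*P$ is an
isomorphism for every $P\in\mathcal D_{\rm perf}$.

\vskip5pt

\noindent It is weakly crepant if there are also natural isomorphisms
$\Hom_{\widetilde{\mathcal D}}(X,\pi^*P)\cong
\Hom_{\mathcal D}(\pi_*X,P)$.
\end{defn}

\subsection{Modules and complexes}\label{facts} Let $A$ be an Artin
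algebra with radical $J$. We write $A\Md$ for the category of all
left $A$-modules and $A\md$ for the finitely generated ones. The
direct summands of finite (resp. arbitrary) direct sums of copies of
$M$ form the full subcategory $\add M$ (resp. $\Add M$).

Throughout, $\mathcal A$ is either $A\md$ or $A\Md$, $\mathcal P$ is
its full subcategory of projective modules, and
$Q:K^b(\mathcal A)\to D^b(\mathcal A)$ is the localization functor.
Besides the calculus of fractions ([W, Chapter 10]), we use the
following textbook facts, valid for every Artin algebra.

\vskip5pt

(a) \ Each $X\in K^b(\mathcal A)$ has a projective resolution, that
is, a quasi-isomorphism $P\to X$ with $P\in K^-(\mathcal P)$. One has
$\Hom_{D^b(\mathcal A)}(X,Y)\cong\Hom_{K^-(\mathcal A)}(P,Y)$ for all
bounded $Y$, so $Q$ is fully faithful on $K^b(\mathcal P)$. If
$\mathcal A$ has finite global dimension, then $P$ can be chosen
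bounded, and thus $K^b(\mathcal P)\cong D^b(\mathcal A)$.

(b) \ The categories $A\md$ and $A\Md$ have the same global dimension
$\gl A$, which is the projective dimension of $A/J$ ([A1]).

(c) \ Each module in $\mathcal A$ has a projective resolution in
$\mathcal A$ which is minimal, in the sense that
$\Ima d^n\subseteq JP^{n+1}$ for all $n$ ([Ba]).

(d) \ For $X\in A\md$ the functors $\Ext^i_A(X,-)$, $i\ge0$, commute
with direct sums, since $X$ has a resolution by finitely generated
projective modules.

\subsection{The functor $\Hom_A(M,-)$} Let $M\in A\md$ be a
generator, and $B$ the Artin algebra $(\End_AM)^{op}$. We treat
simultaneously the two cases
$$(\mathcal A,\mathcal B,\mathcal C)=(A\md,\ B\md,\ \add M)
\quad\mbox{and}\quad (A\Md,\ B\Md,\ \Add M).$$
In both of them $\mathcal P\subseteq\mathcal C$. Put
$F=\Hom_A(M,-):\mathcal A\to\mathcal B$. It is applied to complexes
term by term.

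\begin{lem}\label{proj} $(i)$ \ The map
$F:\Hom_A(C,X)\to\Hom_B(FC,FX)$ is bijective for $C\in\mathcal C$ and
$X\in\mathcal A$, and $F$ is an equivalence from $\mathcal C$ to the
category of projective objects of $\mathcal B$.

$(ii)$ \ If $X$ is a complex over $\mathcal A$ with
${\rm H}^n(FX)=0$, then ${\rm H}^n(X)=0$.
\end{lem}

\noindent{\bf Proof.} $(i)$ \ The map is bijective for $C=M$, as
$FM=B$. Since $F$ commutes with direct sums, it is bijective for
direct sums of copies of $M$ and for their summands, and $F$ sends
these modules to projective ones. A projective object of $\mathcal B$
is the image of an idempotent endomorphism of some
$B^{(I)}=F(M^{(I)})$, with $I$ finite in the first case. This
endomorphism is $Fe$ for an idempotent $e$, and its image is
$F(\Ima e)$.

$(ii)$ \ Since $A$ is a direct summand of some $M^m$, the complex of
abelian groups $X=\Hom_A(A,X)$ is a direct summand of $(FX)^m$. \s

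\subsection{Gorenstein algebras} Write $(-)^*=\Hom(-,A)$ for left and
for right modules. A module in $A\md$ is {\it Gorenstein-projective}
if it is the cokernel of a differential in an acyclic complex $P$ of
finitely generated projective modules such that $P^*$ is acyclic too.
The algebra $A$ is {\it {\rm CM}-finite} if these modules form a
category $\add M$ with $M\in A\md$, and then $(\End_AM)^{op}$ is its
{\it relative Auslander algebra}. It is {\it Gorenstein} if $_AA$ and
$A_A$ have finite injective dimension. The next fact is well known
([EJ, Corollary 11.5.3]), and has a quick proof.

\begin{lem}\label{gor} If $A$ is Gorenstein, then $X\in A\md$ is
Gorenstein-projective if and only if $X\in{}^\perp A$.
\end{lem}

\noindent{\bf Proof.} The necessity is clear from the definition. Let
$X\in{}^\perp A$, with a projective resolution $\cdots\to P_1\to P_0$
in $A\md$. Then $0\to X^*\to P_0^*\to P_1^*\to\cdots$ is exact.
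Splice it with a projective resolution of $X^*$, to get an acyclic
complex $L$ of finitely generated projective right modules. Put
$d=\injd A_A$. Each cohomology group of $L^*$ has the form
$\Ext^{d+1}(Z,A_A)$, where $Z$ is the cokernel of a differential of
$L$, and hence is zero. So $L^*$ and $L^{**}\cong L$ are acyclic, and
$X$ is the cokernel of the differential $P_1^{**}\to P_0^{**}$ of
$L^*$. \s

\section{\bf Perfect objects}

The usual test against $A/J$ works for both module categories.

\begin{prop}\label{perf} The functor $Q$ restricts to a
triangle-equivalence $K^b(\mathcal P)\to D^b(\mathcal A)_{\rm perf}$.
Hence $D^b(\mathcal A)$ is smooth if and only if $\gl A<\infty$.
\end{prop}

\noindent{\bf Proof.} By (a), $Q$ is fully faithful on
$K^b(\mathcal P)$ and takes it to perfect objects. Let $X$ be
perfect, with $X^i=0$ for $i\le m$, and let $P\to X$ be a projective
resolution. Its part in degrees $\le m$ is a projective resolution of
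$\Ima d^m_P$, which we replace by a minimal one, using (c). Then for
$n\gg0$
$$\Hom_A(P^{-n},A/J)={\rm H}^n\Hom_A(P,A/J)\cong
\Hom_{D^b(\mathcal A)}(X,(A/J)[n])=0.$$
Thus $P^{-n}=JP^{-n}$, and so $P^{-n}=0$ because $J$ is nilpotent.
Therefore $P$ is bounded. The last assertion follows from (a) and
(b). \s

\section{\bf Global dimension of the endomorphism algebra}

\noindent{\bf Proof of Theorem 2.} Since $A\in{}^\perp T$, the module
$M$ is a generator. Let $Y\in B\md$. By Lemma \ref{proj}$(i)$, $Y$
has a projective resolution of the form $FC$, where
$C=(\cdots\to C_1\to C_0)$ is a complex over $\add M$. Put
$X=\Coker(C_1\to C_0)$ and $Z=\Ker(C_{r-1}\to C_{r-2})$. By Lemma
\ref{proj}$(ii)$ the sequence
$$0\longrightarrow Z\longrightarrow C_{r-1}\longrightarrow\cdots
\longrightarrow C_0\longrightarrow X\longrightarrow0$$
is exact. As all $C_j$ lie in ${}^\perp T$, we get
$\Ext^i_A(Z,T)\cong\Ext_A^{i+r}(X,T)=0$ for $i\ge1$. So
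$Z\in{}^\perp T=\add M$. Since $F$ is left exact, the $r$-th syzygy
$\Ker(FC_{r-1}\to FC_{r-2})$ of $Y$ is $FZ$, which is projective. \s

\section{\bf Homotopy category and derived category}

\subsection{} Let $K^b_{ac}(\mathcal C)$ be the full subcategory of
acyclic complexes in $K^b(\mathcal C)$. It is the kernel of the
restriction of $Q$ to $K^b(\mathcal C)$.

\begin{prop}\label{quotient} Let $M$ be a generator with
$\gl B<\infty$. Then $F$ and $Q$ induce triangle-equivalences
$$K^b(\mathcal C)\cong D^b(\mathcal B)\qquad\mbox{and}\qquad
K^b(\mathcal C)/K^b_{ac}(\mathcal C)\cong D^b(\mathcal A).$$
\end{prop}

\noindent{\bf Proof.} The first equivalence follows from Lemma
\ref{proj}$(i)$, together with (a) and (b) for $B$.

Let $X\in K^b(\mathcal A)$, and take a bounded projective resolution
of $FX$. By Lemma \ref{proj}$(i)$ it has the form $Ft_X:FC_X\to FX$,
for a chain map $t_X:C_X\to X$ with $C_X\in K^b(\mathcal C)$. The
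mapping cone $\Con(Ft_X)=F\Con(t_X)$ is acyclic, so $t_X$ is a
quasi-isomorphism by Lemma \ref{proj}$(ii)$. In particular the second
functor is dense.

Let $C,C'\in K^b(\mathcal C)$. A morphism $C\to C'$ in
$D^b(\mathcal A)$ is a fraction $as^{-1}$, with $a:X\to C'$ and a
quasi-isomorphism $s:X\to C$. It equals $(at_X)(st_X)^{-1}$, which is
a fraction over $K^b(\mathcal C)$. So the functor is full. If
$a:C\to C'$ in $K^b(\mathcal C)$ satisfies $Qa=0$, then $as=0$ in
$K^b(\mathcal A)$ for some quasi-isomorphism $s:X\to C$. Hence
$a(st_X)=0$, and so $a=0$ in $K^b(\mathcal C)/K^b_{ac}(\mathcal C)$,
where $st_X$ is invertible. Applying this to the numerator of a
fraction, we see that the functor is faithful. \s

\subsection{} One lemma will give both adjunctions.

\begin{lem}\label{KD} Let $X,Y\in K^b(\mathcal A)$ satisfy
$\Ext^i_A(X^p,Y^q)=0$ for all $i\ge1$ and all $p,q$. Then
$Q:\Hom_{K^b(\mathcal A)}(X,Y)\to\Hom_{D^b(\mathcal A)}(X,Y)$ is
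bijective.
\end{lem}

\noindent{\bf Proof.} The hypothesis is preserved when $X$ or $Y$ is
shifted or brutally truncated. Use the distinguished triangles
$X^{\ge p}\to X\to X^{<p}\to X^{\ge p}[1]$, the corresponding ones
for $Y$, and the Five Lemma. By induction on the number of non-zero
terms we are reduced to $X=U$ and $Y=V[n]$, with modules $U$ and $V$.
For $n=0$ both groups are $\Hom_A(U,V)$, and for $n<0$ both are zero.
For $n>0$ the first is zero and the second is $\Ext^n_A(U,V)=0$. \s

\section{\bf Main results}

\subsection{Proof of Theorem 1} By Proposition \ref{perf},
$D^b(\mathcal B)$ is smooth and $\mathcal D=D^b(\mathcal A)$ is not.
By Proposition \ref{quotient} we may identify $D^b(\mathcal B)$ with
$\widetilde{\mathcal D}=K^b(\mathcal C)$, and the restriction
$\pi_*:\widetilde{\mathcal D}\to\mathcal D$ of $Q$ satisfies
Definition \ref{defcatres}$(i)$.

Let $\pi^*$ be a quasi-inverse
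$\mathcal D_{\rm perf}\to K^b(\mathcal P)$ of the equivalence in
Proposition \ref{perf}, followed by the inclusion
$K^b(\mathcal P)\subseteq K^b(\mathcal C)$. It comes with a natural
isomorphism $u:{\rm Id}\to\pi_*\pi^*$. For
$P\in\mathcal D_{\rm perf}$ and $C\in\widetilde{\mathcal D}$ consider
the natural maps
\begin{align*}
\Hom_{\widetilde{\mathcal D}}(\pi^*P,C)&\longrightarrow
\Hom_{\mathcal D}(P,\pi_*C), & f&\mapsto Qf\circ u_P,\\
\Hom_{\widetilde{\mathcal D}}(C,\pi^*P)&\longrightarrow
\Hom_{\mathcal D}(\pi_*C,P), & g&\mapsto u_P^{-1}\circ Qg.
\end{align*}
The terms of $\pi^*P$ are projective, so the first map is bijective
by Lemma \ref{KD}. Its unit is the isomorphism $u$. Thus
$(\widetilde{\mathcal D},\pi_*,\pi^*)$ is a categorical resolution.

Suppose that $M\in{}^\perp A$. For $i\ge1$ and any sets $I,I'$, (d)
gives
$$\Ext^i_A(M^{(I)},A^{(I')})\cong\prod_I\Ext^i_A(M,A)^{(I')}=0.$$
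So $\Ext^i_A(\mathcal C,\mathcal P)=0$, and the second map is also
bijective by Lemma \ref{KD}. Hence the resolution is weakly crepant.
Conversely, weak crepancy for $C=M$ and $P=A[i]$ gives
$\Ext^i_A(M,A)\cong\Hom_{K^b(\mathcal C)}(M,A[i])=0$ for $i\ge1$. \s

\subsection{Proof of Theorem 3} $(i)$ \ The module $M$ is a
generator, and $\gl B<\infty$ by Theorem 2. So Theorem 1 gives
categorical resolutions of both $D^b(A\md)$ and $D^b(A\Md)$.

\vskip5pt

$(ii)$ \ A finitely generated direct summand of $M^{(I)}$ lies in a
finite subsum, and is a direct summand of it. Together with (d) this
gives
$$\add M=\Add M\cap A\md={}^{\perp_{\rm big}}(\Add T)\cap A\md
={}^\perp T.$$
So the proof of $(i)$ applies.

\vskip5pt

$(iii)$ \ Here $B=(\End_AM)^{op}$ with $\add M={}^\perp A$, by Lemma
\ref{gor}. So the proof of $(i)$ applies with $T={}_AA$. Since
$M\in{}^\perp A$, both resolutions are weakly crepant by
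Theorem 1. \s

\subsection{} Theorem 1 also recovers the existence results of [HK],
together with their versions for $A\Md$.

\begin{cor} For any Artin algebra $A$ with $\gl A=\infty$, both
$D^b(A\md)$ and $D^b(A\Md)$ admit categorical resolutions. These can
be chosen weakly crepant if $A$ is self-injective.
\end{cor}

\noindent{\bf Proof.} Let $n$ be minimal with $J^n=0$. Then
$M=\bigoplus_{i=1}^nA/J^i$ is a generator, and its endomorphism
algebra has finite global dimension by Auslander [A2, III.3]. If $A$
is self-injective, then $M\in{}^\perp A$. Apply Theorem 1. \s

\end{document}
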